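\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Term}{\mathrm{Term}}

\title{A Short Proof of the Point Vortex Approximation for Modified Surface Quasi-Geostrophic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Rosenzweig's theorem \cite{R} that concentrated solutions of one sign to the modified surface quasi-geostrophic (mSQG) equations, inviscid or with vanishing dissipation, converge to point vortices. We test the equation against translates of a single bump function with a parabolic top. The resulting defect controls both the spread and the mass of every vortex, and it obeys a Riccati inequality that can be integrated explicitly. The proof also yields a rate of convergence and short-time localization for SQG.
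\end{abstract}

\section{Introduction}
\subsection{Generalized Surface Quasi-Geostrophic Equation}
The \emph{generalized surface quasi-geostrophic (gSQG) equation} for a scalar $\theta$ on $\R^2$ reads
\begin{equation}\label{eq:gSQG}
\p_t\theta+u\cdot\nabla\theta+\kappa(-\Delta)^{\gamma/2}\theta=0,\qquad u=K_\alpha\ast\theta,\qquad \theta(0)=\theta^0,
\end{equation}
where $\kappa\geq0$ and $\gamma\in[0,2]$. The Biot-Savart kernel is
\begin{equation}\label{eq:K}
K_\alpha(z)=\nabla^\perp G_\alpha(z)=-c_\alpha\frac{z^\perp}{|z|^{2+\alpha}},
\end{equation}
with $G_\alpha$ the Green's function of $(-\Delta)^{1-\alpha/2}$. Thus $G_\alpha(z)$ is a positive multiple of $-\ln|z|$ if $\alpha=0$ and of $|z|^{-\alpha}$ if $\alpha\in(0,2)$. The inviscid family, which goes back to \cite{PHS}, includes the 2D Euler equation ($\alpha=0$) and the SQG equation ($\alpha=1$) studied in \cite{CMT}. The equations between these two are called \emph{modified SQG (mSQG)}.

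\subsection{Point Vortex Model}
If $\theta^0$ is concentrated near distinct points $x_1^0,\ldots,x_N^0$, with masses $a_1,\ldots,a_N$, one expects $\theta(t)$ to stay concentrated near the solution of the \emph{point vortex model}
\begin{equation}\label{eq:PVM}
\dot x_i=\sum_{j\neq i}a_jK_\alpha(x_i-x_j),\qquad x_i(0)=x_i^0,\qquad i\in\{1,\ldots,N\}.
\end{equation}
This property is known as \emph{localization}.

For the Euler equation, Marchioro and Pulvirenti \cite{MP83} proved localization for short times. Marchioro reached arbitrary times for vortices of one sign, first without viscosity \cite{M88} and then with vanishing viscosity \cite{M90}. The sign condition in the inviscid case was removed in \cite{MP93}, and Ceci and Seis \cite{CS} have obtained Wasserstein estimates for Navier-Stokes vortices of arbitrary signs. Inviscid mSQG was studied by Cavallaro, Garra, and Marchioro \cite{CGM13} and by Geldhauser and Romito \cite{GR}. Rosenzweig \cite{R} treated vortices of one sign for all $\alpha\in[0,1)$, with or without fractional dissipation. Later, Cavallaro, Garra, and Marchioro \cite{CGM21} confined the support for times of order $|\ln\ep|$, where $\ep$ is the initial core size. Their result allows all $\alpha\in[0,1)$ and arbitrary signs, but no dissipation.

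\subsection{Main Result}
Our purpose is to give a simpler proof of the main theorem of \cite{R}. As in that paper, a solution of \eqref{eq:gSQG} means the classical solution, with values in the Sobolev spaces $H^k(\R^2)$, given by the local theory (see \cite{CMT,CCCGW}).

\begin{thm}[mSQG localization \cite{R}]\label{thm:main}
Fix $\alpha\in[0,1)$, $\gamma\in[0,2]$, $T>0$, and $N\in\N$, together with nonzero intensities $a_1,\ldots,a_N$ of one sign and distinct points $x_1^0,\ldots,x_N^0\in\R^2$. Denote by $x_1(t),\ldots,x_N(t)$ the solution of \eqref{eq:PVM}. For $0<\ep\leq1$, take $\kappa(\ep)\geq0$ with
\begin{equation}\label{eq:kappa}
\lim_{\ep\to0^+}\ep^{-\alpha}\kappa(\ep)^{\frac{2-\alpha}{2}}=0,
\end{equation}
and take $\theta^0_{1,\ep},\ldots,\theta^0_{N,\ep}\in C_c^\infty(\R^2)$ such that, with $C_1,C_2$ independent of $\ep$,
\begin{enumerate}[(i)]
\item $\supp(\theta_{i,\ep}^0)\subset B(x_i^0,C_1\ep)$;
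\item $\int_{\R^2}\theta_{i,\ep}^0\,dx=a_i$;
\item $0\leq\sgn(a_i)\,\theta_{i,\ep}^0\leq C_2\ep^{-2}$.
\end{enumerate}
Assume that, for all small $\ep$, the solution $\theta_\ep$ of \eqref{eq:gSQG} with $\kappa=\kappa(\ep)$ and datum $\sum_i\theta_{i,\ep}^0$ exists on $[0,T]$. Then every bounded continuous function $f$ satisfies
\begin{equation}\label{eq:conv}
\lim_{\ep\to0^+}\sup_{0\leq t\leq T}\left|\int_{\R^2}f(x)\theta_\ep(t,x)\,dx-\sum_{i=1}^Na_if(x_i(t))\right|=0.
\end{equation}
\end{thm}

\begin{remark}
The statement in \cite{R} also asks that the initial supports be uniformly separated. For small $\ep$ this follows from (i), so we have omitted it.
\end{remark}

\begin{remark}\label{rem:rate}
If $f$ is also Lipschitz, our proof shows that the supremum in \eqref{eq:conv} is $O(\ep+\sqrt{\kappa(\ep)})$. This matches the order found for Navier-Stokes in \cite{CS}. The proof also covers $\alpha=1$ for short times; see Remark \ref{rem:SQG}.
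\end{remark}

\subsection{Outline of the Proof}
Let $\psi$ be a bump function that equals $1-|x|^2/R^2$ near the origin, where $R$ is a fixed radius smaller than the distance between the vortices. The only quantity we follow in time is the \emph{defect}
\begin{equation}
E(t)=\sum_{i=1}^N\left|a_i-\int_{\R^2}\psi(x-x_i(t))\theta_\ep(t,x)\,dx\right|.
\end{equation}
The parabolic top is used twice. First, the maximum of $\psi$ is nondegenerate, so $\sqrt E$ bounds the action of $\theta_\ep-\sum_ia_i\delta_{x_i}$ on any bounded Lipschitz function. This handles the whole long-range part of $K_\alpha$ in one step. Second, $\psi$ is exactly quadratic near its maximum, so the short-range part of $K_\alpha$ cancels near the vortices. That part then sees only the remaining mass, which is $O(E)$. Together these observations give
\begin{equation}
\dot E\lesssim\kappa+E+E^2/\eta,\qquad \eta=\ep^{\frac{2\alpha}{2-\alpha}},\qquad E(0)\lesssim\ep^2.
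\end{equation}
The hypotheses $\alpha<1$ and \eqref{eq:kappa} say exactly that $\ep^2+\kappa=o(\eta)$, and integration yields $E\lesssim\ep^2+\kappa$.

We know of no earlier proof of the full theorem other than that of \cite{R}, which follows \cite{M90} in using a moment of inertia with weight $|x|^2$ times a cutoff. That weight vanishes far from the vortex as well as at it, so it cannot detect escaped mass. Two auxiliary mass functionals must therefore be estimated dynamically and fed back into the moment estimate. The resulting inequality for a maximal function is closed by a bootstrap, and the cutoff radius is finally sent to zero \cite[Sections 4--6]{R}. The defect makes these steps unnecessary, along with the accompanying decomposition of $\theta_\ep$ and its case analysis. Unlike \cite{MP93,GR,CGM21}, which allow mixed signs, we also need no reduced one-vortex problem and no control of particle trajectories.

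Several ingredients are borrowed. The cancellation $z\cdot K_\alpha(z)=0$ underlies all the moment of inertia arguments cited above, and the symmetrization that exposes it is classical (see also \cite{Delort,Schochet}). Bounding the self-interaction of the outer mass by its $L^1$ and $L^\infty$ norms is the approach of \cite{R}. A smooth splitting of the kernel is used in \cite{CS}. The idea of measuring the distance to a singular solution by mass minus the action on a test function with a quadratic peak is taken from the weak-strong stability estimate of Jerrard and Smets for the binormal flow \cite{JS}. Our contribution is the observation that such a defect, taken vortex by vortex with an exactly parabolic top, satisfies a closed inequality for \eqref{eq:gSQG}.

\subsection{Organization of the Paper}
Section \ref{sec:pre} fixes notation and recalls two standard facts. In Section \ref{sec:defect} we derive the inequality for $E$, and in Section \ref{sec:proof} we integrate it to prove Theorem \ref{thm:main}.

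\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Changing the signs of $\theta_\ep$, of the $a_i$, and of $c_\alpha$ leaves $u$ and the $x_i$ unchanged. The sign of $c_\alpha$ plays no role below, so we assume that all $a_i>0$.

We abbreviate $\theta=\theta_\ep$ and $\kappa=\kappa(\ep)$, usually omit the variable $t$, and set
\begin{equation}
A\coloneqq\sum_{i}a_i,\qquad \mu\coloneqq\sum_{i}a_i\delta_{x_i},\qquad \langle\theta-\mu,f\rangle\coloneqq\int f\theta-\sum_{i}a_if(x_i).
\end{equation}
Unmarked integrals are over $\R^2$. Constants implicit in $\lesssim$ may depend on $\alpha$, $\gamma$, $T$, $N$, $a_i$, $x_i^0$, $C_1$, $C_2$, but not on $\ep$, $\kappa$, $t$, or $f$.

\subsection{Maximum and Minimum Principles for gSQG}
A classical solution with nonnegative datum stays nonnegative, and its $L^1$ and $L^\infty$ norms do not increase \cite{Resnick,CC}. In our setting, this means that
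\begin{equation}\label{eq:MP}
0\leq\theta\leq NC_2\ep^{-2},\qquad \int\theta\leq A\qquad\text{on }[0,T].
\end{equation}
We recall the reason. For smooth convex $\beta$ with $\beta(0)=\beta'(0)=0$, incompressibility gives $\frac{d}{dt}\int\beta(\theta)=-\kappa\int\beta'(\theta)(-\Delta)^{\gamma/2}\theta$. The last integral equals $\int\beta'(\theta)\theta$ if $\gamma=0$, equals $\int\beta''(\theta)|\nabla\theta|^2$ if $\gamma=2$, and otherwise is a positive multiple of
\[
\iint\frac{[\beta'(\theta(x))-\beta'(\theta(y))][\theta(x)-\theta(y)]}{|x-y|^{2+\gamma}}\,dx\,dy.
\]
It is nonnegative in each case. Letting $\beta(z)$ increase to $(-z)_+$, $(z-NC_2\ep^{-2})_+$, and $|z|$ gives \eqref{eq:MP}.

\subsection{Separation of the Point Vortices}
The system \eqref{eq:PVM} conserves $\sum_ia_i|x_i|^2$ and $\sum_{i\neq j}a_ia_jG_\alpha(x_i-x_j)$. The first quantity keeps the vortices bounded, so each term of the second is bounded below. Each term is then also bounded above, which rules out collisions. Hence the solution is global, and we may fix $R>0$ such that
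\begin{equation}\label{eq:sep}
|x_i(t)-x_j(t)|\geq2R,\qquad i\neq j,\quad t\in[0,T].
\end{equation}

\section{Defect Differential Inequality}\label{sec:defect}
\subsection{Setup}
Choose a radial $\phi\in C_c^\infty(B(0,2))$ with $0\leq\phi\leq1$ and $\phi=1$ on $B(0,1)$. Define
\begin{equation}
\psi(x)\coloneqq\Big(1-\frac{|x|^2}{R^2}\Big)\phi\Big(\frac{2x}{R}\Big),\qquad \psi_i(t,x)\coloneqq\psi(x-x_i(t)),
\end{equation}
and
\begin{equation}
e_i\coloneqq a_i-\int\psi_i\theta,\qquad E\coloneqq\sum_{i=1}^N|e_i|.
\end{equation}
Each $e_i$ is $C^1$ in time, so $E$ is Lipschitz. This section is devoted to the following estimate.

\begin{prop}[Estimate for $E$]\label{prop:E}
With $\eta\coloneqq\ep^{\frac{2\alpha}{2-\alpha}}$, we have
\begin{equation}
|\dot E|\lesssim\kappa+E+\frac{E^2}{\eta}\qquad\text{almost everywhere on }[0,T].
\end{equation}
\end{prop}

We first record what $E$ controls at a fixed time. Let
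\begin{equation}
\rho(t,x)\coloneqq\min\{R,|x-x_1(t)|,\ldots,|x-x_N(t)|\}.
\end{equation}
By \eqref{eq:sep}, the balls $B(x_i,R)$ are disjoint, $\rho=|x-x_i|$ on $B(x_i,R)$, and $\rho=R$ outside their union. The function $\psi_i$ is supported in $B(x_i,R)$, lies between $0$ and $1-|x-x_i|^2/R^2$ there, and has zero gradient at $x_i$. Therefore
\begin{equation}\label{eq:psi}
\rho^2\leq R^2\Big(1-\sum_i\psi_i\Big),\qquad|\nabla\psi_i|\lesssim\rho.
\end{equation}

\begin{lemma}[Coercivity of $E$]\label{lem:coer}
At each time in $[0,T]$, and for every bounded Lipschitz $f$,
\begin{equation}
\int\rho^2\theta\leq R^2E,\qquad|\langle\theta-\mu,f\rangle|\lesssim\|f\|_{W^{1,\infty}}\sqrt E.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:psi} and \eqref{eq:MP},
\[
R^{-2}\int\rho^2\theta\leq A-\sum_i\int\psi_i\theta=\sum_ie_i\leq E.
\]
Next, for any bounded continuous $f$, the definition of $e_i$ gives the identity
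\begin{equation}\label{eq:id}
\langle\theta-\mu,f\rangle=\int g\theta-\sum_if(x_i)e_i,\qquad g\coloneqq f-\sum_if(x_i)\psi_i.
\end{equation}
The function $g$ vanishes at every $x_j$. If $\|f\|_{W^{1,\infty}}\leq1$, then $\|g\|_{W^{1,\infty}}\lesssim1$, and so $|g|\lesssim\rho$. By Cauchy-Schwarz, $|\int g\theta|\lesssim(A\int\rho^2\theta)^{1/2}\lesssim\sqrt E$. Finally, $|\sum_if(x_i)e_i|\leq E\lesssim\sqrt E$, because $E\leq2A$.
\end{proof}

To prove Proposition \ref{prop:E}, split the kernel into long-range and short-range parts:
\begin{equation}
K_\alpha=L+S,\qquad S(z)\coloneqq\phi(8z/R)K_\alpha(z),\qquad L(0)\coloneqq0.
\end{equation}
The kernel $L$ is bounded and Lipschitz. By \eqref{eq:K}, the kernel $S$ is odd and integrable, and
\begin{equation}\label{eq:S}
z\cdot S(z)=0,\qquad|S(z)|\lesssim|z|^{-1-\alpha},\qquad S(z)=0\ \text{ for }|z|\geq R/4.
\end{equation}
In view of \eqref{eq:sep} and $L(0)=0$, the point vortex model reads $\dot x_i=(L\ast\mu)(x_i)$. Testing \eqref{eq:gSQG} against $\psi_i$ thus gives $-\dot e_i=\Term_1+\Term_2+\Term_3$, where
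\begin{align}
\Term_1&\coloneqq\int\nabla\psi_i(x)\cdot\big[(L\ast\theta)(x)-(L\ast\mu)(x_i)\big]\theta(x)\,dx,\\
\Term_2&\coloneqq\iint\nabla\psi_i(x)\cdot S(x-y)\,\theta(x)\theta(y)\,dx\,dy,\\
\Term_3&\coloneqq-\kappa\int\theta\,(-\Delta)^{\gamma/2}\psi_i.
\end{align}

\subsection{Estimate for \texorpdfstring{$\Term_1$}{Term 1}}
Let $x\in\supp(\psi_i)$, so that $|x-x_i|=\rho(x)$. Applying Lemma \ref{lem:coer} to the components of $L(x-\cdot)$, and using that $L\ast\mu$ is Lipschitz, we find
\begin{align*}
|(L\ast\theta)(x)-(L\ast\mu)(x_i)|&\leq|\langle\theta-\mu,L(x-\cdot)\rangle|+|(L\ast\mu)(x)-(L\ast\mu)(x_i)|\\
&\lesssim\sqrt E+\rho(x).
\end{align*}
Since $|\nabla\psi_i|\lesssim\rho$, a second use of the lemma gives
\begin{equation}\label{eq:T1}
|\Term_1|\lesssim\int\rho\,(\sqrt E+\rho)\,\theta\lesssim\int(E+\rho^2)\,\theta\lesssim E.
\end{equation}

\subsection{Estimate for \texorpdfstring{$\Term_2$}{Term 2}}
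Because $S$ is odd,
\begin{equation}\label{eq:sym}
\Term_2=\frac12\iint\big[\nabla\psi_i(x)-\nabla\psi_i(y)\big]\cdot S(x-y)\,\theta(x)\theta(y)\,dx\,dy.
\end{equation}
The integrand vanishes unless both $x$ and $y$ lie in $\Omega\coloneqq\{\rho\geq R/4\}$. Indeed, suppose that $|x-y|<R/4$ and that one of the two points lies in some $B(x_j,R/4)$. Then both lie in $B(x_j,R/2)$, where $\psi_i$ equals $1-|\cdot-x_i|^2/R^2$ if $j=i$ and equals $0$ otherwise. In either case the bracket is a multiple of $x-y$, which is orthogonal to $S(x-y)$.

By Lemma \ref{lem:coer}, $\int_\Omega\theta\leq16E$. Splitting at $|x-y|=r\coloneqq\ep^{2/(2-\alpha)}$ and using \eqref{eq:MP}, we obtain, for every $x$,
\[
\int_\Omega\frac{\theta(y)}{|x-y|^\alpha}\,dy\lesssim\ep^{-2}r^{2-\alpha}+r^{-\alpha}E=1+\frac E\eta.
\]
As $\nabla\psi_i$ is Lipschitz, \eqref{eq:S} and \eqref{eq:sym} now yield
\begin{equation}\label{eq:T2}
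|\Term_2|\lesssim\int_\Omega\int_\Omega\frac{\theta(x)\theta(y)}{|x-y|^\alpha}\,dx\,dy\lesssim E+\frac{E^2}{\eta}.
\end{equation}

\subsection{Conclusion of Proof}
The function $(-\Delta)^{\gamma/2}\psi$ is bounded, since $|\xi|^\gamma\hat\psi(\xi)$ is integrable. Hence $|\Term_3|\lesssim\kappa$. Adding \eqref{eq:T1} and \eqref{eq:T2}, and using $|\dot E|\leq\sum_i|\dot e_i|$ almost everywhere, we obtain Proposition \ref{prop:E}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Assume that $C_1\ep\leq R/2$. By (i)--(iii) and \eqref{eq:sep},
\[
0\leq e_i(0)=R^{-2}\int|x-x_i^0|^2\theta_{i,\ep}^0(x)\,dx\lesssim\ep^2.
\]
Thus the positive Lipschitz function $Y\coloneqq E+\ep^2+\kappa$ satisfies $Y(0)\lesssim\ep^2+\kappa$. Proposition \ref{prop:E} gives $\dot Y\leq C(Y+Y^2/\eta)$ almost everywhere, with $C>0$ independent of $\ep$. Equivalently, $\frac{d}{dt}(1+\eta/Y)\geq-C(1+\eta/Y)$, so that
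\begin{equation}\label{eq:Ric}
1+\frac{\eta}{Y(t)}\geq e^{-Ct}\Big(1+\frac{\eta}{Y(0)}\Big),\qquad t\in[0,T].
\end{equation}
By $\alpha<1$ and \eqref{eq:kappa},
\[
\frac{Y(0)}{\eta}\lesssim\ep^{\frac{4(1-\alpha)}{2-\alpha}}+\Big(\ep^{-\alpha}\kappa^{\frac{2-\alpha}{2}}\Big)^{\frac{2}{2-\alpha}}\longrightarrow0\qquad\text{as }\ep\to0^+.
\]
For small $\ep$ we therefore have $\eta/Y(0)\geq2e^{CT}$, and then \eqref{eq:Ric} gives $Y(t)\leq2e^{CT}Y(0)$. Consequently,
\begin{equation}\label{eq:final}
\sup_{0\leq t\leq T}E(t)\lesssim\ep^2+\kappa(\ep).
\end{equation}
The right side is $o(\eta)$ and $\eta\leq1$, so it tends to zero. For Lipschitz $f$, Lemma \ref{lem:coer} now gives \eqref{eq:conv} with the rate stated in Remark \ref{rem:rate}.

Suppose that $f$ is only bounded and continuous. The function $g(t,x)$ in \eqref{eq:id} is independent of $\ep$ and bounded. It vanishes where $\rho=0$, and it is uniformly continuous on the compact set $\{\rho\leq R/2\}\subset[0,T]\times\R^2$. Hence for each $\delta>0$ there is a constant $C_{f,\delta}$ such that $|g|\leq\delta+C_{f,\delta}\rho^2$ on $[0,T]\times\R^2$. By \eqref{eq:id} and Lemma \ref{lem:coer},
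\[
\sup_{0\leq t\leq T}|\langle\theta-\mu,f\rangle|\leq A\delta+\big(C_{f,\delta}R^2+\|f\|_{L^\infty}\big)\sup_{0\leq t\leq T}E(t).
\]
Letting $\ep\to0^+$ and then $\delta\to0^+$ proves \eqref{eq:conv}.\qed

\begin{remark}[SQG for short times]\label{rem:SQG}
Let $\alpha=1$, replace \eqref{eq:kappa} by $\kappa(\ep)=O(\ep^2)$, and keep the other hypotheses, including the one on the lifespan. Section \ref{sec:defect} used $\alpha<1$ only for the integrability of $S$. For $\alpha=1$, the convolution $S\ast\theta$ is a principal value, which converges uniformly because $\theta$ is Lipschitz. Symmetrizing over $\{|x-y|>h\}$ and letting $h\to0^+$ gives \eqref{eq:sym} again, so Proposition \ref{prop:E} and \eqref{eq:Ric} still hold. Now $\eta=\ep^2$, and $\eta/Y(0)\geq c$ for some $c>0$ and all small $\ep$. Hence
\[
1+\frac{\ep^2}{Y(t)}\geq\sqrt{1+c}\qquad\text{for }0\leq t\leq T_*\coloneqq\min\Big\{T,\frac{\ln(1+c)}{2C}\Big\}.
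\]
It follows that $E=O(\ep^2)$ on $[0,T_*]$, so \eqref{eq:conv} holds with $T$ replaced by the $\ep$-independent time $T_*$. This case was not obtained in \cite{R}; see Remark 5.3 there.
\end{remark}

\end{document}
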